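\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
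\newcommand{\sH}{\mathsf H}
\newcommand{\cD}{\mathcal D}
\newcommand{\la}{\lessapprox}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\title{A direct proof of edge universality for sample covariance matrices under quadratic form concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider the sample covariance matrix of $N$ independent centered vectors in $\R^M$ with common covariance $\Sigma$, whose quadratic forms concentrate on the Hilbert--Schmidt scale. Chen and Lyu proved that, at a regular right edge, the largest eigenvalue has the same limiting law as for Gaussian vectors. We give a short proof in which the columns are exchanged directly for Gaussian ones. Its only random matrix input is the entrywise local law, with rigidity. It uses no Dyson Brownian motion, loop equation characterization or anisotropic local law, and it gives a polynomial rate for the comparison.
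\end{abstract}

\section{Introduction}

\subsection{Background and matrix model.}
Let $q_1,\ldots,q_N\in\R^M$ be independent centered observations with the same covariance $\Sigma$, where $M$ is proportional to $N$. We study the largest eigenvalue $\lambda_1(H)$ of
\[
 H:=\frac1N\sum_{i=1}^Nq_iq_i^T=XX^T,\qquad X:=N^{-1/2}(q_1,\ldots,q_N).
\]
For Gaussian data with $\Sigma=I$, Johnstone~\cite{J} showed that $\lambda_1(H)$ has Tracy--Widom fluctuations. This was extended to general independent entries in~\cite{PY} and to general $\Sigma$ in~\cite{EK,LS,KY}, among other works. When the coordinates are dependent, concentration of the forms $q_i^TAq_i$ can take the place of independence. It yields the global law~\cite{BZ}, the entrywise local law and rigidity~\cite{FMPW}, and the anisotropic local law~\cite{MM}. Edge universality was proved for unconditional log-concave vectors by Bao and Xu~\cite{BX}, and under concentration alone by Chen and Lyu~\cite{CL}.

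We know of three proofs of this last result. Chen and Lyu add a small Gaussian component, apply the Dyson Brownian motion theorem of~\cite{DY}, match the edge parameters of a random free convolution, and remove the Gaussian component by comparison. Ma, Yu and Zhou~\cite{MYZ}, who also allow larger fluctuations of $|q_i|$, combine an Ornstein--Uhlenbeck flow, deformations of the covariance and a coupling to a Wishart matrix. Ma, Fan and Misiakiewicz~\cite{MFM}, who treat several eigenvalues at every regular edge, verify a hierarchy of loop equations and apply the theorem of Bourgade and Huang~\cite{BH} that it characterizes the Airy process. We show that the theorem of~\cite{CL} follows from the comparison step alone.

\subsection{Main results.}
The hypotheses are those of~\cite{CL}.

\begin{assumption}\label{a:q}
The following conditions hold.
\begin{enumerate}
\item[(i)] The $q_i$ are independent, with $\E q_i=0$ and $\E q_iq_i^T=\Sigma$. Their laws may differ.
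\item[(ii)] The ratio $M/N$ has a limit in $(0,\infty)\setminus\{1\}$.
\item[(iii)] For each $p\ge2$ there is $C_p$, independent of $i$ and $N$, such that
\begin{equation}\label{eq:qf}
 \|q_i^TAq_i-\Tr(\Sigma A)\|_p\le C_p\|A\|_\HS
\end{equation}
for all deterministic symmetric $A\in\C^{M\times M}$.
\end{enumerate}
\end{assumption}

In terms of the eigenvalues $\sigma_1\ge\cdots\ge\sigma_M$ of $\Sigma$, put
\[
 f(m):=-\frac1m+\frac1N\sum_{\alpha=1}^M\frac{\sigma_\alpha}{1+\sigma_\alpha m},\qquad
 \lambda_+:=f(m_+),\qquad \gamma_+:=\Bigl(\frac2{f''(m_+)}\Bigr)^{1/3},
\]
where $m_+$ is the only critical point of $f$ in $(-\sigma_1^{-1},0)$.

\begin{assumption}\label{a:S}
For a fixed $\tau>0$, we have $\tau I\le\Sigma\le\tau^{-1}I$ and $1+\sigma_1m_+\ge\tau$.
\end{assumption}

\begin{theorem}[Universality of the largest eigenvalue]\label{t:main}
Let Assumptions~\ref{a:q} and~\ref{a:S} hold, and let $W:=N^{-1}\sum_ig_ig_i^T$ with independent $g_1,\ldots,g_N\sim N(0,\Sigma)$. There is $c>0$ such that, for all large $N$,
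\[
 \sup_{x\in\R}\Bigl|\Prob\bigl(\gamma_+N^{2/3}(\lambda_1(H)-\lambda_+)\le x\bigr)
 -\Prob\bigl(\gamma_+N^{2/3}(\lambda_1(W)-\lambda_+)\le x\bigr)\Bigr|\le N^{-c}.
\]
\end{theorem}

The main theorem of~\cite{CL} asserts that this difference tends to zero for each $x$. For the Gaussian matrix, $\gamma_+N^{2/3}(\lambda_1(W)-\lambda_+)$ converges in distribution to the Tracy--Widom law $\mathrm{TW}_1$; see~\cite{LS} and~\cite[Corollary~3.19(i)]{KY}. As in~\cite{CL}, this identifies the limit.

\begin{corollary}
Under Assumptions~\ref{a:q} and~\ref{a:S}, $\gamma_+N^{2/3}(\lambda_1(H)-\lambda_+)\to\mathrm{TW}_1$ in distribution.
\end{corollary}

\begin{remark}
The Gaussian limit is needed only for the corollary. Theorem~\ref{t:main} is deduced from the local law and rigidity of~\cite{FMPW}, which are also inputs to~\cite{CL,MFM}, without any earlier universality theorem.
\end{remark}

\subsection{Proof strategy.}
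Following~\cite{EYY,PY}, we express the distribution of $\lambda_1$ through a smoothed eigenvalue count, and as in~\cite{PY} we replace one column at a time. On the edge scale a column is a perturbation of size $\delta=N^{-1/3}$, so each replacement must cost $o(\delta^3)$. In a Taylor expansion the first order term cancels. The second order term is $\delta^2$ times a weighted expectation of $K[\Im R,R]$, where $K$ is the fourth cumulant tensor of the column and $R$ is the rescaled resolvent. The third order term also involves sixth moments. The coefficients of $\delta^2$ and $\delta^3$ are a priori of order one, and we need them to be $o(\delta)$ and $o(1)$.

Both gains come from one estimate for $\E\Tr(Y\Im R)$, obtained by deleting a further column (Lemma~\ref{l:cavity}). We first apply it to a sum of squares. This shows that $|K(\cdot,u,u',u'')|$ is small when $u,u',u''$ are eigenvectors near the edge, and that the sixth moments in these directions are nearly Gaussian. The third order term is then negligible. We next apply it to $K[\Im R,R]$. This produces a factor $\delta$ times quantities that the first application has shown to be small.

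The idea of deleting a second column and inverting the resulting linear relation is taken from~\cite[Section~4]{CL}. It is a form of the leave-one-out derivation of the Marchenko--Pastur equation~\cite{BZ}, and a second deletion is also used in~\cite{MYZ}. In~\cite{CL} it gains a factor $\delta^{1/2}$, which is enough to remove a small Gaussian component. What is added here is the application to a sum of squares, together with a bound for quartic forms in all moments (Lemma~\ref{l:quartic}) in place of their bound on its conditional mean. The resulting Lemma~\ref{l:moments} is in the spirit of the normal approximation of typical projections in~\cite{BCG}.

\subsection{Notations and conventions.}
We write $|v|$ for the Euclidean norm and $\|\cdot\|_p$ for the $L^p$ norm of a random variable. The operator, Hilbert--Schmidt and trace norms are $\|\cdot\|_\op$, $\|\cdot\|_\HS$ and $\|\cdot\|_\tr$. Real parts, imaginary parts and conjugates are taken entrywise. An event has \emph{overwhelming probability} if its complement has probability $O(N^{-k})$ for every $k$. We fix a small $\varepsilon>0$, take $N$ large, and set
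\[
 \delta:=N^{-1/3},\qquad \eta:=N^{-10\varepsilon},\qquad n:=\lceil N^{1/100}\rceil .
\]

\begin{definition}
For random variables $\mathsf X$ and $\mathsf Y\ge0$, we write $\mathsf X\la\mathsf Y$, or $\mathsf X=O_*(\mathsf Y)$, if $|\mathsf X|\le\Lambda\mathsf Y$ for some $\Lambda$ with $\|\Lambda\|_p\le C_{p,\varepsilon}N^{C\varepsilon}$ for all $p$. The constant $C$ in the exponent depends on neither $p$ nor $\varepsilon$, and the bounds are uniform in all indices and spectral parameters.
\end{definition}

By H\"older's inequality and a union bound, this relation is transitive and is preserved by finite products and by sums of polynomially many terms. It implies $\E|\mathsf X|\la\|\mathsf Y\|_2$.

A tensor $T$ is a real multilinear form on $\R^M$, extended multilinearly to $\C^M$. A dot marks a free argument, so $T(\cdot,v_2,\ldots)$ is a vector and $T(\cdot,\cdot,v_3,\ldots)$ is a matrix. For $T$ of order $2k$ we put
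\[
 T[Z_1,\ldots,Z_k]:=\sum T_{a_1b_1\cdots a_kb_k}(Z_1)_{a_1b_1}\cdots(Z_k)_{a_kb_k},
\]
and $T[\cdot,Z_2,\ldots,Z_k]$ is the matrix in which $a_1,b_1$ are left free.

\subsection{Organization.}
Section~\ref{s:prelim} states the local law and its routine consequences. Section~\ref{s:main} reduces Theorem~\ref{t:main} to two moment estimates, which are proved in Section~\ref{s:key}. The appendices contain the proofs of two auxiliary lemmas.

\section{Preliminaries}\label{s:prelim}

\subsection{Settings.}
For $\Im z>0$, let $m(z)$ be the solution of $f(m)=z$ with $\Im m>0$. It is the Stieltjes transform of the deformed Marchenko--Pastur law $\varrho$. Define the classical locations $\gamma_j$ by $N\varrho([\gamma_j,\infty))=j-\frac12$. Under Assumption~\ref{a:S}, $\lambda_+$ is a regular square root edge of $\varrho$ \cite[Appendix~A]{KY}. Thus $\lambda_+\asymp|m_+|\asymp1$ and, for some $c_0>0$,
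\begin{equation}\label{eq:sqrt}
 |m(z)-m_+|\le C|z-\lambda_+|^{1/2}\quad(|z-\lambda_+|\le c_0),\qquad
 \lambda_+-\gamma_j\asymp(j/N)^{2/3}\quad(j\le c_0N).
\end{equation}
We will use the positive number and the real matrix
\[
 b:=-\lambda_+m_+\asymp1,\qquad D:=(\lambda_+-b\Sigma)^{-1}=\lambda_+^{-1}(I+m_+\Sigma)^{-1}.
\]
Assumption~\ref{a:S} gives $\|D\|_\op\le C$.

\subsection{Local law and rigidity.}
Let $G(z):=(X^TX-z)^{-1}$.

\begin{theorem}[{\cite[Theorem~2.5 and Corollary~2.7]{FMPW}}]\label{t:local}
Under Assumptions~\ref{a:q} and~\ref{a:S}, if $c_0$ is small enough, then for each $\varepsilon>0$ the bounds
\[
 |G_{\ell\ell}(z)-m(z)|\le N^{\varepsilon}\Bigl(\sqrt{\frac{\Im m(z)}{N\Im z}}+\frac1{N\Im z}\Bigr),\qquad
 |\lambda_j(H)-\gamma_j|\le N^{-2/3+\varepsilon}j^{-1/3}
\]
hold with overwhelming probability, uniformly in $\ell\le N$, $j\le c_0N$, $|\Re z-\lambda_+|\le c_0$ and $N^{-1+\varepsilon}\le\Im z\le1$.
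\end{theorem}

\subsection{Interpolation matrices and basic estimates.}
Take the $g_i$ independent of the $q_i$. Let $H_\gamma$ be the sample covariance matrix with columns $g_1,\ldots,g_\gamma,q_{\gamma+1},\ldots,q_N$, so that $H_0=H$ and $H_N=W$. Gaussian vectors satisfy \eqref{eq:qf}. Hence Theorem~\ref{t:local} applies along every sequence $\gamma=\gamma(N)$, and therefore uniformly in $\gamma$. If $y$ is any of these columns and the matrix $Z$ is independent of $y$, then
\begin{equation}\label{eq:ld}
 y^TZy-\Tr(\Sigma Z)\la\|Z\|_\HS,\qquad y^TZy\la\|Z\|_\tr,\qquad |Zy|\la\|Z\|_\HS .
\end{equation}
The first bound is \eqref{eq:qf} for the symmetric part of $Z$. It implies the second, and the third is the second for $Z^*Z$. In particular $|y|\la N^{1/2}$, and $v^Ty\la|v|$ for $v$ independent of $y$.

A \emph{minor} is a matrix $\sH=N^{-1}\sum_\ell y_\ell y_\ell^T$ obtained from some $H_\gamma$ by deleting a bounded number of columns, possibly none. We never delete more than three. Let $\lambda_1\ge\cdots\ge\lambda_M$ be its eigenvalues, and $u_j$ real orthonormal eigenvectors chosen measurably. Let $P$ be the projection onto the span of $u_1,\ldots,u_n$. We work on the edge scale:
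\[
 \mu_j:=N^{2/3}(\lambda_j-\lambda_+),\qquad R=R(w):=\bigl(N^{2/3}(\sH-\lambda_+)-w\bigr)^{-1},\qquad Q:=\Im R .
\]
The eigenvalues of $R$ are $r_j:=(\mu_j-w)^{-1}$. Unless stated otherwise, $w$ belongs to
\[
 \cD:=\{w:|\Re w|\le2N^\varepsilon,\ \Im w=\eta\}.
\]
A superscript $(\ell)$ means that the column $y=y_\ell$ has been deleted as well. With
$\beta:=(1+\delta\,y^TR^{(\ell)}y)^{-1}$, the Sherman--Morrison formula gives $Ry=\beta R^{(\ell)}y$ and
\begin{gather}
 R-R^{(\ell)}=-\delta\beta\,(R^{(\ell)}y)(R^{(\ell)}y)^T,\label{eq:SM}\\
 Qy=\Im(\beta R^{(\ell)}y)=b\,Q^{(\ell)}y+\Im\bigl((\beta-b)R^{(\ell)}y\bigr).\label{eq:Qy}
\end{gather}
The next lemma puts Theorem~\ref{t:local} in the form we need. It is proved in Appendix~\ref{app:A}.

\begin{lemma}[Basic scales]\label{l:basic}
For each minor there is an event $\Omega$ of overwhelming probability on which $|\mu_1|\le N^\varepsilon/2$ and
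\begin{equation}\label{eq:dist}
 c\,hN^{-\varepsilon}j^{2/3}\le|\mu_j-w|\le CN^\varepsilon j^{2/3}
\end{equation}
for all $j\le M$, $h\in(0,1]$ and $w\in\C$ with $|\Re w|\le2N^\varepsilon$, $|\Im w|\le1$ and $|\mu_j-w|\ge h$. For $w\in\cD$ and every column of the minor,
\begin{equation}\label{eq:basic}
 r_j\la j^{-2/3},\qquad \Im r_j\la j^{-4/3},\qquad \beta-b\la\delta,\qquad \beta^{-1}-b^{-1}\la\delta .
\end{equation}
\end{lemma}

Summing over $j$, and then using \eqref{eq:ld}, \eqref{eq:SM} and \eqref{eq:Qy}, we obtain
\begin{gather}
 \|R\|_\HS+\|Q\|_\tr+|R^{(\ell)}y|+|Qy|\la1,\qquad \|Q-Q^{(\ell)}\|_\tr\la\delta,\label{eq:norms}\\
 \|R-RP\|_\HS+\|Q-QP\|_\tr\la n^{-1/6}.\label{eq:tail}
\end{gather}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

\subsection{Reduction to a smoothed count}
For $|s|\le N^\varepsilon$ and a minor $\sH$, set
\[
 L=L_s(\sH):=\int_s^{2N^\varepsilon}\Tr Q(t+\ii\eta)\,\dd t
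 =\sum_j\int_s^{2N^\varepsilon}\frac{\eta\,\dd t}{(\mu_j-t)^2+\eta^2}.
\]
Fix a smooth $F:\R\to[0,1]$ that equals $1$ on $(-\infty,\frac12]$ and $0$ on $[1,\infty)$.

\begin{proposition}[Green function comparison]\label{p:gfc}
We have $\E F(L_s(H))-\E F(L_s(W))\la N^{-1/600}$.
\end{proposition}

To undo the smoothing we use the following fact, proved by Gaussian integration by parts in Appendix~\ref{app:B}.

\begin{lemma}\label{l:anti}
For $|s|\le N^\varepsilon$ and $0<h\le1$, we have $\Prob(|\mu_1(W)-s|\le h)\le CN^{2\varepsilon}h$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $h:=N^{-3\varepsilon}$, and consider $H$ or $W$ on its event $\Omega$. If $\mu_1>s$, the term $j=1$ gives $L_s\ge\arctan(1/\eta)\ge1$. If $\mu_1\le s-h$, then \eqref{eq:dist} with $w=t$ gives $L_s\le C\eta h^{-2}N^{3\varepsilon}=CN^{-\varepsilon}\le\frac12$. Thus, on $\Omega$,
\[
 \mathbf 1\{\mu_1\le s-h\}\le F(L_s)\le\mathbf 1\{\mu_1\le s\}.
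\]
Choose $\varepsilon$ so small that the difference in Proposition~\ref{p:gfc} is $O(N^{-\varepsilon})$. For $|s|\le N^\varepsilon/2$, applying the proposition at $s$ and at $s+h$ yields
\[
 \Prob(\mu_1(W)\le s-h)-CN^{-\varepsilon}\le\Prob(\mu_1(H)\le s)\le\Prob(\mu_1(W)\le s+h)+CN^{-\varepsilon}.
\]
By Lemma~\ref{l:anti}, $|\Prob(\mu_1(H)\le s)-\Prob(\mu_1(W)\le s)|\le CN^{-\varepsilon}$. The same bound holds for all other $s$, because $|\mu_1|\le N^\varepsilon/2$ on $\Omega$. Take $s=x/\gamma_+$ and $c=\varepsilon/2$.
\end{proof}

\subsection{Green function comparison between \texorpdfstring{$H$ and $W$}{H and W}}
Fix $\gamma\in\{1,\ldots,N\}$. The deterministic signed measure $\nu:=\operatorname{Law}(q_\gamma)-\operatorname{Law}(g_\gamma)$ annihilates polynomials of degree at most two. Define the symmetric tensors
\[
 K:=\int y^{\otimes4}\,\nu(\dd y),\qquad K_6:=\int y^{\otimes6}\,\nu(\dd y).
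\]
Thus $K$ is the fourth cumulant tensor of $q_\gamma$. To each minor we attach
\[
 \theta:=\max_{i,j,k\le n}|K(\cdot,u_i,u_j,u_k)|+\max_{j_1,\ldots,j_6\le n}|K_6(u_{j_1},\ldots,u_{j_6})|,
 \qquad \rho:=n^{-1/6}+n^3\theta .
\]
The following two lemmas are proved in Section~\ref{s:key}.

\begin{lemma}[Moments along edge eigenvectors]\label{l:moments}
For every minor, $\|\rho\|_2\la N^{-1/600}$.
\end{lemma}

\begin{lemma}[Second order term]\label{l:second}
For every minor, all $w,w'\in\cD$ and each fixed bounded Lipschitz function $\varphi:\R\to\R$,
\[
 \E\bigl[\varphi(L)\,K[Q(w),R(w')]\bigr]\la\delta N^{-1/600}.
\]
\end{lemma}

We first compute the effect of one column on $L$. Suppose that $\sH$ is obtained from another minor by deleting the column $y$. Put $w_1:=s+\ii\eta$ and $w_2:=2N^\varepsilon+\ii\eta$, and define $\xi_1,\xi_2$ by
\[
 1+\delta\xi_i=b\,\bigl(1+\delta\,y^TR(w_i)y\bigr).
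\]
Then $\xi_i\la1$ by \eqref{eq:basic}, and $\Im\xi_i=b\,y^TQ(w_i)y$ because $b$ is real. By \eqref{eq:SM}, restoring the column changes $\Tr R(w)$ by $-\partial_w\log(1+\delta\,y^TR(w)y)$. The principal branch can be used, since $\Im y^TRy>0$ for $y\ne0$. Integrating from $w_1$ to $w_2$ gives
\begin{equation}\label{eq:arg}
 L(\sH+N^{-1}yy^T)=L(\sH)+\arg(1+\delta\xi_1)-\arg(1+\delta\xi_2).
\end{equation}
As $|\arg(1+\zeta)|\le C|\zeta|$, deleting a column from any minor changes $L$ by $O_*(\delta)$.

\begin{proof}[Proof of Proposition~\ref{p:gfc}]
Let $\sH$ be the common minor of $H_{\gamma-1}$ and $H_\gamma$ without the $\gamma$th column, and let $L=L(\sH)$. For $y\in\{q_\gamma,g_\gamma\}$, Taylor's formula and \eqref{eq:arg} give
\begin{equation}\label{eq:taylor}
 F\bigl(L(\sH+N^{-1}yy^T)\bigr)=F(L)+\sum_{k=1}^3\delta^kp_k(y)+O\bigl(\delta^4(|\xi_1|+|\xi_2|)^4\bigr).
\end{equation}
Here $p_k$ is a homogeneous polynomial of degree $k$ in the four variables $\Re\xi_i,\Im\xi_i$. Its coefficients have the form $\varphi(L)$, where $\varphi$ is a fixed real linear combination of $F',F'',F'''$. The error bound also holds when $\delta\max_i|\xi_i|>\frac12$, because $F$ and its derivatives are bounded. Since $\arg(1+\zeta)=0$ for small real $\zeta$, \emph{every monomial of $p_k$ contains a factor $\Im\xi_i$}. Subtracting the two cases of \eqref{eq:taylor}, we get
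\begin{equation}\label{eq:step}
 \E F(L(H_{\gamma-1}))-\E F(L(H_\gamma))=\sum_{k=1}^3\delta^k\,\E\int p_k\,\dd\nu+O_*(\delta^4).
\end{equation}

The term $k=1$ vanishes, as $p_1$ has degree two in $y$.

In $p_2$, only the part of degree four in $y$ contributes. The integral of each monomial is therefore the real or imaginary part of some $b^2\varphi(L)K[Q(w_i),R(w_j)]$. By Lemma~\ref{l:second}, $\E\int p_2\,\dd\nu\la\delta N^{-1/600}$.

In a monomial of $p_3$, each of the three factors has the form $a+y^TZy-\Tr(\Sigma Z)$. Here $Z$ is the real or imaginary part of $bR(w_i)$, and $a$ depends only on $\sH$. We have $a\la1$ by \eqref{eq:ld} and $\xi_i\la1$. By \eqref{eq:ld} and \eqref{eq:tail}, replacing each $Z$ by $ZP$ changes the monomial by $O_*(n^{-1/6})$, for both choices of $y$. After this replacement it is a linear combination of $O(n^3)$ products of the variables $u_j^Ty$, $j\le n$, of degree $0$, $2$, $4$ or $6$. The coefficients depend only on $\sH$ and are $O_*(1)$, so the integral against $\nu$ is $O_*(n^3\theta)$. By Lemma~\ref{l:moments}, $\E\int p_3\,\dd\nu\la\|\rho\|_2\la N^{-1/600}$.

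Hence \eqref{eq:step} is $O_*(\delta^3N^{-1/600})$. Since $\delta^3=1/N$, summing over $\gamma$ completes the proof.
\end{proof}

\section{Proof of Lemmas~\ref{l:moments} and~\ref{l:second}}\label{s:key}

\subsection{Properties of the moment tensors}
For a tensor $T$ of order at least two, let $\tn T$ be the largest Hilbert--Schmidt norm of a matrix obtained by inserting real unit vectors into all but two arguments of $T$. This norm is unchanged by permuting the arguments. It grows by at most a factor $\|D\|_\op$ if one argument is composed with $D$. By the spectral theorem, it grows by at most a factor $\|Z\|_\tr$ if two arguments are contracted with a real symmetric matrix $Z$.

The number $K[Z,Z']$ is the covariance of $y^TZy$ and $y^TZ'y$ for $y=q_\gamma$, minus the same covariance for $y=g_\gamma$. By \eqref{eq:qf} its modulus is at most $C\|Z\|_\HS\|Z'\|_\HS$. Duality and the symmetry of $K$ give
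\begin{equation}\label{eq:K}
 \|K[\cdot,Z]\|_\HS\le C\|Z\|_\HS,\qquad \tn K\le C .
\end{equation}
For the sixth moments we use the symmetric tensor
\begin{equation}\label{eq:K6}
 \widetilde K(v_1,\ldots,v_6):=K_6(v_1,\ldots,v_6)-\sum_{i<j}(v_i^T\Sigma v_j)\,K\bigl((v_k)_{k\ne i,j}\bigr).
\end{equation}
It satisfies $\tn{\widetilde K}\le C$. Indeed, fix unit vectors $v_3,\ldots,v_6$. Then $K_6$ and the term $(i,j)=(1,2)$ together give the matrix $\int(yy^T-\Sigma)\prod_{k=3}^6(v_k^Ty)\,\nu(\dd y)$. Its pairing with any $Z$ is at most $C\|Z\|_\HS$, by \eqref{eq:qf} and H\"older's inequality. Each remaining term is a bounded multiple of some $K(\cdot,\cdot,v,v')$, or an outer product of vectors $\Sigma v_j$ and $K(\cdot,v,v',v'')$. These are bounded by \eqref{eq:K}.

\begin{lemma}[Quartic forms]\label{l:quartic}
Let $y$ be a column. Let a tensor $T$ of order four with $\tn T\la1$ and matrices $Z_1,Z_2,Z_3$ be jointly independent of $y$, and put $J:=T(y,Z_1y,Z_2y,Z_3y)$.
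\begin{enumerate}
\item[(i)] We have $J\la\|Z_1\|_\tr\|Z_2\|_\HS\|Z_3\|_\HS$.
\item[(ii)] If $y=y_\ell$ and each $Z_i$ is $R^{(\ell)}(w)$ or its conjugate for some $w\in\cD$, which may depend on $i$, then $J\la1$.
\end{enumerate}
Both bounds remain true if the first argument is replaced by $Dy$ and the arguments are permuted.
\end{lemma}

\begin{proof}
(i) Splitting into real and imaginary parts, we may assume that the $Z_i$ are real. By the singular value decomposition of $Z_1$ and \eqref{eq:ld}, it suffices to show
\[
 T'(y,Z_2y,Z_3y)\la\|Z_2\|_\HS\|Z_3\|_\HS
\]
for $T'=T(\cdot,v,\cdot,\cdot)$, where $v$ is a left singular vector of $Z_1$. Take singular value decompositions $Z_2=\sum_j\alpha_jv_jx_j^T$ and $Z_3=\sum_k\alpha'_kv'_k(x'_k)^T$, with the singular values in decreasing order, and expand. The terms with $k\ge j$ add up to
\[
 \sum_j\alpha_j\,(x_j^Ty)\,(y^TB_jy),\qquad B_j:=T'(\cdot,v_j,\cdot)\sum_{k\ge j}\alpha'_kv'_k(x'_k)^T .
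\]
The first factor of $B_j$ has Hilbert--Schmidt norm $O_*(1)$, so $\|B_j\|_\HS\la\alpha'_j$ and $\|B_j\|_\tr\la\|Z_3\|_\HS$. By \eqref{eq:ld},
\[
 y^TB_jy=t_j+O_*(\alpha'_j),\qquad t_j:=\Tr(\Sigma B_j)\la\|Z_3\|_\HS .
\]
The errors contribute $O_*(\sum_j\alpha_j\alpha'_j)$. The $t_j$ contribute the linear form $(\sum_j\alpha_jt_jx_j)^Ty$, which is $O_*((\sum_j\alpha_j^2t_j^2)^{1/2})$ because the $x_j$ are orthonormal. Both are $O_*(\|Z_2\|_\HS\|Z_3\|_\HS)$. For the terms with $j>k$, exchange the roles of $Z_2$ and $Z_3$.

(ii) Expand the three matrices in the eigenbasis of $\sH^{(\ell)}$. Group the triples of indices by their minimum $j$ and by the first position where it occurs. In such a group one matrix is reduced to its $j$th spectral component, of trace norm $O_*(j^{-2/3})$ by \eqref{eq:basic}. The other two are restricted to the indices $\ge j$ or $>j$, and have Hilbert--Schmidt norm $O_*(j^{-1/6})$. Part (i) gives $J\la\sum_{j\le M}j^{-1}\la1$.

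The last assertion follows from the properties of $\tn\cdot$ listed above.
\end{proof}

\subsection{Deleting one more column}

\begin{lemma}\label{l:cavity}
Let $\sH$ be a minor, $w\in\cD$, and $Y$ a random complex matrix with $\|Y\|_\HS\la1$. For each column $y=y_\ell$ of $\sH$, suppose that $Y=Y^{(\ell)}+\Delta$, where $Y^{(\ell)}$ is determined by $\sH^{(\ell)}$ and $\|\Delta\|_\HS\la\delta$. Suppose also that, for some random variable $e_\ell\ge0$,
\begin{equation}\label{eq:e}
 \delta\|R^{(\ell)}Y^{(\ell)}\|_\tr+\|R^{(\ell)}\Delta\|_\tr+|y^TQ\Delta Dy|\la e_\ell .
\end{equation}
Then $\E\Tr(QY)\la\delta^2+\max_\ell\|e_\ell\|_2$.
\end{lemma}

\begin{proof}
The imaginary part of $(\sH-\lambda_+)R=\delta^2(I+wR)$ is $(\sH-\lambda_+)Q=\delta^2\Im(wR)$. By the definition of $D$,
\[
 Q=D(\sH-b\Sigma)Q-\delta^2D\Im(wR).
\]
Multiply by $Y$ and take the trace. Since $\sH$ has $N-O(1)$ columns, \eqref{eq:norms} gives
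\[
 \Tr(QY)=\frac1N\sum_\ell\bigl(y_\ell^TQYDy_\ell-b\Tr(QYD\Sigma)\bigr)+O_*(\delta^2).
\]
Fix $\ell$, and abbreviate $A:=R^{(\ell)}$, $Q_0:=Q^{(\ell)}$ and $Y_0:=Y^{(\ell)}$. The $\ell$th summand equals
\begin{align*}
 &b\bigl(y^TQ_0Y_0Dy-\Tr(Q_0Y_0D\Sigma)\bigr)\\
 &+y^T(Q-bQ_0)Y_0Dy-b\Tr\bigl((Q-Q_0)Y_0D\Sigma\bigr)\\
 &+y^TQ\Delta Dy-b\Tr(Q_0\Delta D\Sigma)-b\Tr\bigl((Q-Q_0)\Delta D\Sigma\bigr).
\end{align*}
The first line has mean zero. For the others, note that $\bar A$ is a unitary matrix times $A$, so $\|\bar AZ\|_\tr=\|AZ\|_\tr$ for every $Z$. By \eqref{eq:SM}, \eqref{eq:Qy} and \eqref{eq:basic}, the second line is a linear combination, with coefficients $O_*(\delta)$, of
\[
 y^TA'Y_0Dy\quad\text{and}\quad y^TA'Y_0D\Sigma A'y,\qquad A'\in\{A,\bar A\}.
\]
It is therefore $O_*(\delta\|AY_0\|_\tr)$, by \eqref{eq:ld} and $\|A\|_\op\la1$. In the third line, the first term appears in \eqref{eq:e}, the second is $O(\|A\Delta\|_\tr)$, and the last is $O_*(\delta^2)$ by \eqref{eq:norms}. The last two lines are thus $O_*(e_\ell+\delta^2)$, and we conclude by taking expectations.
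\end{proof}

\subsection{Proof of Lemma~\ref{l:moments}}
Let $T$ be $K$ or $\widetilde K$, of order $k+1$ with $k=3$ or $5$. Define a tensor of order $2k$ by
\[
 U(v_1,v_1',\ldots,v_k,v_k'):=T(\cdot,v_1,\ldots,v_k)^T\,T(\cdot,v_1',\ldots,v_k').
\]
Then $\tn U\le\tn T^2\le C$. Indeed, if the two free arguments lie in the same factor, the other factor is a vector of norm at most $\tn T$. Otherwise we get a product of two matrices, each of Hilbert--Schmidt norm at most $\tn T$. Fix any $w\in\cD$. We claim that
\begin{equation}\label{eq:U}
 \E\sum_{j_1,\ldots,j_k}\Bigl(\prod_{i=1}^k\Im r_{j_i}\Bigr)\,|T(\cdot,u_{j_1},\ldots,u_{j_k})|^2
 =\E\,U[Q,\ldots,Q]\la N^{-1/6}.
\end{equation}

The equality is the spectral decomposition of $Q$. For the bound, apply Lemma~\ref{l:cavity} with
\[
 Y:=U[\cdot,Q,\ldots,Q],\qquad Y^{(\ell)}:=U[\cdot,Q^{(\ell)},\ldots,Q^{(\ell)}].
\]
By \eqref{eq:norms}, both matrices have Hilbert--Schmidt norm $O_*(1)$, and $\|\Delta\|_\HS\la\delta$. Since $\|ZZ'\|_\tr\le\|Z\|_\HS\|Z'\|_\HS$, the first two terms of \eqref{eq:e} are $O_*(\delta)$.

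For the third term, expand $\Delta$ by writing each $Q$ as $Q^{(\ell)}+(Q-Q^{(\ell)})$. A term with at least two differences has Hilbert--Schmidt norm $O_*(\delta^2)$. Its contribution to $y^TQ\Delta Dy$ is $O_*(\delta^2|Qy||Dy|)=O_*(N^{-1/6})$. A term with one difference is $U'[\cdot,Q-Q^{(\ell)}]$, where $U'$ has order four, is determined by $\sH^{(\ell)}$, and satisfies $\tn{U'}\la1$. By \eqref{eq:SM} and \eqref{eq:Qy}, its contribution is a linear combination, with coefficients $O_*(\delta)$, of
\[
 U'(A_1y,Dy,A_2y,A_2y),\qquad A_1,A_2\in\bigl\{R^{(\ell)},\overline{R^{(\ell)}}\bigr\}.
\]
These forms are $O_*(1)$ by Lemma~\ref{l:quartic}(ii). Thus \eqref{eq:e} holds with $e_\ell=N^{-1/6}$, which proves \eqref{eq:U}.

All terms of the sum in \eqref{eq:U} are nonnegative. On $\Omega$, \eqref{eq:dist} gives $\Im r_j=\eta|r_j|^2\ge cN^{-12\varepsilon}n^{-4/3}$ for $j\le n$. Off $\Omega$ we use $\tn T\le C$. It follows that
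\[
 \E\max_{j_1,\ldots,j_k\le n}|T(\cdot,u_{j_1},\ldots,u_{j_k})|^2\la n^{20/3}N^{-1/6}.
\]
By \eqref{eq:K6}, $\theta^2$ is at most a constant times the sum of these maxima for $T=K$ and $T=\widetilde K$. Hence $n^3\|\theta\|_2\la n^{19/3}N^{-1/12}\le CN^{-1/50}$. As $n^{-1/6}\le N^{-1/600}$, the lemma follows.\qed

\subsection{Proof of Lemma~\ref{l:second}}
We apply Lemma~\ref{l:cavity} with $Y:=\varphi(L)K[\cdot,R(w')]$. Fix a column $y=y_\ell$, and put
\[
 A:=R^{(\ell)}(w),\qquad Q_0:=\Im A,\qquad B:=R^{(\ell)}(w'),\qquad Y^{(\ell)}:=\varphi(L^{(\ell)})K[\cdot,B].
\]
By \eqref{eq:arg} and \eqref{eq:SM}, there are scalars $\alpha_1,\alpha_2\la\delta$ such that
\begin{equation}\label{eq:Delta}
 \Delta=\alpha_1K[\cdot,B]+\alpha_2K(\cdot,\cdot,By,By).
\end{equation}
In particular $\|Y\|_\HS\la1$ and $\|\Delta\|_\HS\la\delta$, by \eqref{eq:K} and \eqref{eq:norms}. In the rest of the proof, $u_j$, $P$, $\theta$ and $\rho$ refer to $\sH^{(\ell)}$, so they are independent of $y$. We claim that
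\begin{equation}\label{eq:three}
 \|A\,K[\cdot,B]\|_\tr+\|A\,K(\cdot,\cdot,By,By)\|_\tr+|K(Q_0y,Dy,By,By)|\la\rho .
\end{equation}

The three expressions inside the norms are linear in each occurrence of $A$, $B$ and $Q_0$. By \eqref{eq:K}, \eqref{eq:ld} and Lemma~\ref{l:quartic}(i), for any matrices $Z_i$ determined by $\sH^{(\ell)}$,
\begin{align*}
 \|Z_1K[\cdot,Z_2]\|_\tr&\la\|Z_1\|_\HS\|Z_2\|_\HS,\\
 \|Z_1K(\cdot,\cdot,Z_2y,Z_3y)\|_\tr&\la\|Z_1\|_\HS\|Z_2\|_\HS\|Z_3\|_\HS,\\
 K(Z_1y,Dy,Z_2y,Z_3y)&\la\|Z_1\|_\tr\|Z_2\|_\HS\|Z_3\|_\HS .
\end{align*}
So \eqref{eq:tail} allows us to replace $A,B,Q_0$ by $AP,BP,Q_0P$, one occurrence at a time, at a cost $O_*(n^{-1/6})$. Now expand in $u_1,\ldots,u_n$. Each expression becomes a sum of at most $n^3$ terms with coefficients $O_*(1)$. For the first two, the terms are matrices $u_iK(u_i,\cdot,u_j,u_k)^T$, of trace norm at most $\theta$. For the third, they are linear forms $K(u_i,Dy,u_j,u_k)$ in $y$, which are $O_*(\theta)$ by \eqref{eq:ld}. This proves \eqref{eq:three}.

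By \eqref{eq:Delta} and \eqref{eq:three}, the first two terms of \eqref{eq:e} are $O_*(\delta\rho)$. The third is the modulus of
\[
 \alpha_1\,(Qy)^TK[\cdot,B]Dy+\alpha_2\,K(Qy,Dy,By,By).
\]
Since $Qy=\Im(\beta Ay)$, \eqref{eq:ld} gives $(Qy)^TK[\cdot,B]Dy\la\|A\,K[\cdot,B]\|_\tr\la\rho$. The second form of \eqref{eq:Qy}, the bound $\beta-b\la\delta$ and Lemma~\ref{l:quartic}(ii) give
\[
 K(Qy,Dy,By,By)=b\,K(Q_0y,Dy,By,By)+O_*(\delta)\la\rho,
\]
where we used \eqref{eq:three} and $\delta\le\rho$. Thus \eqref{eq:e} holds with $e_\ell=\delta\rho$. Lemmas~\ref{l:cavity} and~\ref{l:moments} now yield
\[
 \E\bigl[\varphi(L)K[Q(w),R(w')]\bigr]=\E\Tr(QY)\la\delta^2+\delta N^{-1/600}\la\delta N^{-1/600},
\]
which is the assertion of the lemma.\qed

\appendix

\section{Proof of Lemma~\ref{l:basic}}\label{app:A}
For $H_\gamma$, rigidity with $\varepsilon/2$ in place of $\varepsilon$ and \eqref{eq:sqrt} show that, with overwhelming probability,
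\[
 -N^{\varepsilon/2}-Cj^{2/3}\le\mu_j\le N^{\varepsilon/2}-cj^{2/3}
\]
for $j\le c_0N$. These bounds extend to all $j\le M$, because the eigenvalues are ordered and nonnegative and $M\asymp N$. They extend to minors by interlacing. Let $\Omega$ be the event that they hold. On $\Omega$, the bound on $\mu_1$ and the upper bound in \eqref{eq:dist} are immediate. The lower bound follows from $|\mu_j-w|\ge\max(h,cj^{2/3}-3N^\varepsilon)$, by considering whether $cj^{2/3}$ exceeds $6N^\varepsilon$. Taking $h=\eta$, and using $|r_j|\le1/\eta$ off $\Omega$, we get $r_j\la j^{-2/3}$ and $\Im r_j=\eta|r_j|^2\la j^{-4/3}$.

Put $z:=\lambda_++N^{-2/3}w$. The Schur complement formula gives $\beta=-zG_{\ell\ell}(z)$, where $G$ is formed from the columns of the minor. For $\sH=H_\gamma$, Theorem~\ref{t:local} and \eqref{eq:sqrt} therefore give $|\beta-b|\le C\delta N^{11\varepsilon}$ with overwhelming probability. As $b\asymp1$, the same holds for $\beta^{-1}-b^{-1}$. For any minor, \eqref{eq:ld} gives
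\[
 \beta^{-1}=1+\delta\Tr(\Sigma R^{(\ell)})+O_*(\delta).
\]
Deleting another column changes $R^{(\ell)}$ by a matrix of rank at most one and norm at most $2/\eta$, so it changes $\beta^{-1}$ by $O_*(\delta)$. Hence, for every minor, both $\beta^{-1}-b^{-1}$ and $\beta-b$ are $O(\delta N^{C\varepsilon})$ with overwhelming probability. On the exceptional event we use $|\beta|\le|z|/\Im z$ and $|\beta^{-1}|\le1+\delta|y|^2/\eta$, whose moments are polynomially bounded. This proves \eqref{eq:basic}.\qed

\section{Proof of Lemma~\ref{l:anti}}\label{app:B}
We use the standard method of bounding a density by Gaussian integration by parts~\cite[Sections~1.3 and~2.1]{N}. Let $S:=(g_1,\ldots,g_N)$, so that $W=SS^T/N$. Let $V$ be a smooth vector field on $\R^{M\times N}$ with Jacobian $V'$, and let $\Phi:\R^{M\times N}\to[0,1]$ be locally Lipschitz. If $V$, $\Phi$ and their derivatives grow at most polynomially, then
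\begin{equation}\label{eq:ibp}
 |\E\,\partial_V\Phi(S)|\le C\bigl(\E\|V(S)\|_\HS^2+\E\|V'(S)\|_\HS^2\bigr)^{1/2}.
\end{equation}
Indeed, for $\Sigma=I$, integration by parts gives $\E\,\partial_V\Phi=\E[\Phi\,\Xi]$ with $\Xi:=\langle S,V\rangle-\operatorname{div}V$, and $\E\,\Xi^2=\E\|V\|_\HS^2+\E\Tr(V'V')$. For general $\Sigma$, the change of variables $S\mapsto\Sigma^{-1/2}S$ alters both norms by bounded factors.

Take $R=R(s+\ii)$ for the matrix $W$, and set $V(S):=QS$ and $\Phi:=\psi(\mu_1)$. Here $\psi:\R\to[0,1]$ is smooth and nondecreasing, and $\psi'$ is compactly supported and at least $1/(4h)$ on $[s-h,s+h]$. Replacing $S$ by $S+tQS$ multiplies $\lambda_j$ by $(1+t\Im r_j)^2$. When $|\mu_1-s|\le h$, we have $\lambda_1\ge\lambda_+/2$ and $\Im r_1\ge\frac12$. Therefore
\[
 \partial_V\Phi=2N^{2/3}\lambda_1(\Im r_1)\,\psi'(\mu_1)\ge cN^{2/3}h^{-1}\mathbf 1\{|\mu_1-s|\le h\}.
\]
The Jacobian of $V$ is the map $Z\mapsto\Im\bigl(RZ-\delta R(ZS^T+SZ^T)RS\bigr)$. A map of the form $Z\mapsto AZB$ or $Z\mapsto AZ^TB$ has Hilbert--Schmidt norm $\|A\|_\HS\|B\|_\HS$, and $\|S\|_\op^2=N\lambda_1$. Thus
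\[
 \|V\|_\HS+\|V'\|_\HS\le N^{1/2}(\lambda_1^{1/2}+1)\|R\|_\HS+2N^{2/3}\lambda_1\|R\|_\HS^2 .
\]
On $\Omega$ we have $\lambda_1\le C$, and $\|R\|_\HS\le CN^\varepsilon$ by \eqref{eq:dist} with $h=1$. The complement is negligible, since $\|R\|_\HS^2\le M$ and $\lambda_1\le\Tr W$. The right side of \eqref{eq:ibp} is therefore at most $CN^{2/3+2\varepsilon}$, and the lemma follows.\qed

\begin{thebibliography}{99}
\bibitem{BZ} Z.~Bai and W.~Zhou. Large sample covariance matrices without independence structures in columns. \emph{Statist. Sinica} 18 (2008).
\bibitem{BX} Z.~Bao and X.~Xu. Extreme eigenvalues of log-concave ensemble. arXiv:2212.11634.
\bibitem{BCG} S.~G. Bobkov, G.~P. Chistyakov and F.~G\"otze. Normal approximation for weighted sums under a second order correlation condition. arXiv:1906.09063.
\bibitem{BH} P.~Bourgade and J.~Huang. Loop equations characterize random matrix statistics. arXiv:2607.07617.
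\bibitem{CL} G.~Chen and X.~Lyu. Tracy--Widom law for sample covariance matrices under quadratic form concentration. arXiv:2610.41416.
\bibitem{DY} X.~Ding and F.~Yang. Tracy--Widom distribution for heterogeneous Gram matrices with applications in signal detection. \emph{IEEE Trans. Inform. Theory} 68 (2022).
\bibitem{EK} N.~El Karoui. Tracy--Widom limit for the largest eigenvalue of a large class of complex sample covariance matrices. \emph{Ann. Probab.} 35 (2007).
\bibitem{EYY} L.~Erd\H{o}s, H.-T. Yau and J.~Yin. Rigidity of eigenvalues of generalized Wigner matrices. \emph{Adv. Math.} 229 (2012).
\bibitem{FMPW} Z.~Fan, R.~Ma, E.~Paquette and Z.~Wang. Anisotropic local law for non-separable sample covariance matrices. arXiv:2602.17960.
\bibitem{J} I.~M. Johnstone. On the distribution of the largest eigenvalue in principal components analysis. \emph{Ann. Statist.} 29 (2001).
\bibitem{KY} A.~Knowles and J.~Yin. Anisotropic local laws for random matrices. \emph{Probab. Theory Related Fields} 169 (2017).
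\bibitem{LS} J.~O. Lee and K.~Schnelli. Tracy--Widom distribution for the largest eigenvalue of real sample covariance matrices with general population. \emph{Ann. Appl. Probab.} 26 (2016).
\bibitem{MFM} R.~Ma, Z.~Fan and T.~Misiakiewicz. Tracy--Widom--Airy statistics at each spectral edge for sample covariance matrices with non-linear data. arXiv:2612.21535.
\bibitem{MM} R.~Ma and T.~Misiakiewicz. The anisotropic local law for sample covariance matrices under quadratic-form concentration. arXiv:2609.09440.
\bibitem{MYZ} Y.~Ma, L.~Yu and W.~Zhou. Sample covariance matrices under quadratic-form concentration: an anisotropic local law and Tracy--Widom fluctuations at a random edge. arXiv:2612.24223.
\bibitem{N} D.~Nualart. \emph{The Malliavin Calculus and Related Topics}, second edition. Springer, 2006.
\bibitem{PY} N.~S. Pillai and J.~Yin. Universality of covariance matrices. \emph{Ann. Appl. Probab.} 24 (2014).
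\end{thebibliography}
\end{document}
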